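\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\va}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\pt}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\cD}{\mathcal D}
\newcommand{\bD}{\mathbf D}
\DeclareMathOperator{\avg}{avg}

\begin{document}
\title{\textbf{Boundary layers in a chemotaxis model with an arbitrary oxygen absorption rate}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\sc Abstract} We study the limit of vanishing oxygen diffusivity $\va$ in a chemotaxis model with the boundary condition $\pt_\nu c=\ka(x)(\lambda-c)$. The domain is any smooth bounded domain in any dimension, the data are large, and $\ka:\pt\Om\to[0,\infty]$ is any measurable function. Uniformly in time and in $\ka$, the distance to the non-diffusive solution is comparable to $\min\{1,K(\sqrt\va)\}$ up to $O(\va)$, where $K$ is the Kato modulus of $\ka\,dS$. Hence the solutions converge uniformly if and only if $\ka\,dS$ is in the Kato class, and at rate $\sqrt\va$ if and only if $\ka$ is bounded. For bounded $\ka$ we compute the layer explicitly, also where $\ka$ jumps, and determine all its thicknesses.

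\noindent{\sc MSC}: 35B25, 35K57, 35Q92, 92C17

\noindent{\sc Keywords}: Chemotaxis, Robin and mixed boundary conditions, Boundary layers, Kato class
\end{quote}

\section{Introduction}
\textbf{The model.}
Tuval et al.\ \cite{Tuval} described oxygen-seeking bacteria in a drop of water by a chemotaxis-Navier-Stokes system. When the water is at rest, the bacterial density $w$ and the oxygen concentration $c$ satisfy
\begin{equation}\label{sys}
w_t=\nabla\cdot(\nabla w-w\nabla c),\qquad c_t=\va\Delta c-wc,\qquad (w,c)|_{t=0}=(w_0,c_0).
\end{equation}
Throughout, $\Om\subset\mathbb R^n$, $n\ge2$, is a smooth bounded domain with outer normal $\nu$.

\medskip\noindent\textbf{Physical boundary conditions.}
Following Braukhoff and Tang \cite{B,BT}, we impose on $\pt\Om$
\begin{equation}\label{bc}
\pt_\nu w=w\pt_\nu c\quad(\va\ge0),\qquad \pt_\nu c=\ka(x)(\lambda-c)\quad(\va>0).
\end{equation}
The constant $\lambda>0$ is the saturation level. The absorption rate $\ka$ is positive where the drop meets the air and zero where it meets a solid, so it may jump across the contact line. The value $\ka=\infty$ stands for the condition $c=\lambda$ of \cite{Tuval}.

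\medskip\noindent\textbf{Boundary layer formation.}
Our starting point is the theorem of Hou \cite[Theorem 2.2]{Hou}. It concerns radial solutions in an annulus, for which the fluid is necessarily at rest, a constant $\ka<\infty$, and a finite time interval. For $\ka>0$ it gives uniform convergence at rate $\va^{1/4}$, and it shows that the gradients have a layer for which every $\delta\gg\sqrt\va$ is a thickness. The constants in its proof grow like a fourfold exponential of $\ka^2$.

For $\ka\equiv\infty$, stationary layers are analysed in \cite{LWY,LMWY}, and time-dependent layers on an interval by Carrillo, Hong and Wang \cite{CHW,HW}. For $\ka\equiv0$, layers created by a fluid in a half-plane are treated in \cite{Hou2,LSW}. In all these works the absorption rate is constant.

We allow every measurable $\ka$ and find the exact order of the error as a functional of $\ka$, with no symmetry and no restriction on the time interval. For such $\ka$ the gradient of $c$ need not be bounded, and there need not be a one-dimensional profile. We therefore take the solution of a scalar problem as the layer, and control the coupling through $we^{-c}$ and $c_t$ alone.

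The substitution $we^{-c}$ and the entropy used below are classical \cite{FT,CPZ}. The Kato class and its use for Robin problems go back to \cite{AS,Pap}. We also need global regularity for $\va=0$. Weak solutions are constructed in \cite{CPZ} and planar classical solutions in \cite{LM}; for a diffusing signal see \cite{SWY}. We include a proof for all $n$. It uses Campanato's comparison method and the logarithmic estimates of Moser and Kruzhkov.

Section 2 contains the statements. Theorem \ref{t1} is proved in Section 3 and Theorem \ref{t2} in Section 4.

\section{Main Results}
\textbf{Notation.} Put $d(x)=\operatorname{dist}(x,\pt\Om)$, $Q_T=\Om\times(0,T)$, $h(s)=se^s$ and $\Lambda=\max\{\lambda,\|c_0\|_\infty\}$. The positive constants $C$ (large) and $\gamma$ (small) may change from line to line. Unless stated otherwise they depend only on $\Om,\lambda,w_0,c_0$, and not on $\ka$, $\va$ or $t$.

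Let $V_\ka=\{v\in H^1(\Om):\int_{\pt\Om}\ka v^2<\infty\}$, with $\infty\cdot0=0$. We say that $f$ solves $f_t-\va\Delta f=F$ \emph{with Robin datum $G$} if $f-G\in L^2_{\rm loc}([0,\infty);V_\ka)$ and
\[
\langle f_t,v\rangle+\va\int_\Om\nabla f\cdot\nabla v+\va\int_{\pt\Om}\ka(f-G)v=\int_\Om Fv\qquad(v\in V_\ka).
\]
This is the weak form of $\pt_\nu f=\ka(G-f)$. For $\va>0$, a \emph{solution} of \eqref{sys}--\eqref{bc} is a nonnegative pair in $L^\infty(Q_T)\cap L^2(0,T;H^1)$, for all finite $T$, such that $w$ is a weak no-flux solution of the first equation and $c$ solves the second with Robin datum $\lambda$.

We assume
\begin{equation}\label{data}
w_0\in C^1(\bar\Om),\quad w_0\ge0,\quad w_0\not\equiv0,\qquad c_0\in C^2(\bar\Om),\quad c_0>0\ \text{on }\bar\Om,
\end{equation}
and the compatibility condition
\begin{equation}\label{comp}
\pt_\nu c_0=\ka(\lambda-c_0)\ \text{ a.e.\ on }\{\ka<\infty\},\qquad c_0=\lambda\ \text{ a.e.\ on }\{\ka=\infty\}.
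\end{equation}
These cover the data of \cite{Hou} with $w_0\not\equiv0$. If $c_0=\lambda$ and $\pt_\nu c_0=0$ on $\pt\Om$, for instance if the water is initially saturated, then \eqref{comp} holds for every $\ka$.

The next definition is adapted from \cite{FS,Hou}. Superscripts indicate the value of $\va$.

\begin{defin}
A function $\delta(\va)\ge0$ with $\delta(\va)\to0$ is a BL-thickness on $(0,T)$ if the following holds for both $f=w^\va-w^0$ and $f=c^\va-c^0$ as $\va\to0$:
\[
\|f\|_{L^\infty(Q_T)}\to0,\qquad \|\nabla f\|_{L^\infty(Q_T\cap\{d\ge\delta\})}\to0,\qquad \liminf\|\nabla f\|_{L^\infty(Q_T)}>0.
\]
\end{defin}

The first theorem is auxiliary.

\begin{theorem}\label{t1}
Under \eqref{data}, problem \eqref{sys}--\eqref{bc} with $\va=0$ has a global solution $(w^0,c^0)$, classical for $t>0$ and unique among those locally bounded in $C^1(\bar\Om)$. The function $z^0=w^0e^{-c^0}$ is positive for $t>0$ and at least $\gamma$ for $t\ge1$. Moreover,
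\begin{equation}\label{reg}
\begin{gathered}
\|z^0\|_{C^1}\le C,\qquad \|z^0\|_{C^2}+\|z^0_t\|_\infty\le C(1+t^{-1/2}),\\
\|\nabla z^0_t\|_\infty\le C(1+t^{-1}),\qquad \|c^0\|_{C^2}\le Ce^{-\gamma t}.
\end{gathered}
\end{equation}
\end{theorem}

Define the Kato modulus of $\ka$ by
\[
K(r)=\sup_{x\in\bar\Om}\int_0^r\Big(\int_{\pt\Om\cap B(x,s)}\ka\,dS\Big)\frac{ds}{s^{n-1}}\in[0,\infty].
\]
With $\sigma=1/(2n+6)$, set
\[
\beta=\min\{1,K(\sqrt\va)\},\qquad \eta=\va+\beta\sqrt\va\,|\log\va|+\beta^2\va^\sigma .
\]
Note that $\eta\le\va+C\beta\va^\sigma$. Let $\hat c$ be the solution of the scalar problem
\begin{equation}\label{hat}
\hat c_t=\va\Delta\hat c-z^0h(\hat c),\qquad \pt_\nu\hat c=\ka(\lambda-\hat c),\qquad \hat c(0)=c_0,
\end{equation}
and put
\[
\vp=\hat c-c^0,\qquad g=\lambda-c^0-(\lambda-c_0)\frac{h(c^0)}{h(c_0)} .
\]

\begin{theorem}\label{t2}
Assume \eqref{data}. There is $\va_0>0$ such that, for every measurable $\ka:\pt\Om\to[0,\infty]$ satisfying \eqref{comp} and every $0<\va\le\va_0$, problem \eqref{sys}--\eqref{bc} has a unique global solution $(w^\va,c^\va)$. It has the following properties.

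(i) On $\Om\times(0,\infty)$,
\begin{align}
|c^\va-c^0-\vp|+|w^\va-w^0e^{\vp}|&\le C\eta,\label{m1}\\
|c^\va-c^0|+|w^\va-w^0|&\le C\big(\beta e^{-\gamma d/\sqrt\va}+\eta\big),\label{m2}
\end{align}
and wherever $d\ge\sqrt\va$,
\begin{equation}\label{m3}
|\nabla(c^\va-c^0)|+|\nabla(w^\va-w^0)|\le C\va^{-1/2}\big(\beta e^{-\gamma d/\sqrt\va}+\eta\big).
\end{equation}

(ii) For every $0<T\le\infty$ there is $\gamma_T>0$, independent of $\ka$ and $\va$, such that both $f=c^\va-c^0$ and $f=w^\va-w^0$ satisfy
\begin{equation}\label{m4}
\gamma_T\beta-C\eta\le\|f\|_{L^\infty(Q_T)}\le C(\beta+\va).
\end{equation}

(iii) Let $\ka$ be fixed and bounded. With $\Gamma(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, put
\[
\Theta(x,t)=2\va\int_0^t\!\!\int_{\pt\Om}\Gamma(x-\xi,\va(t-s))\frac{h(c^0(\xi,t))}{h(c^0(\xi,s))}\,\ka(\xi)g(\xi,s)\,dS_\xi\,ds .
\]
Then on $\Om\times(0,\infty)$, with $C_\ka$ depending also on $\|\ka\|_\infty$,
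\begin{equation}\label{m5}
|c^\va-c^0-\Theta|+|w^\va-w^0-w^0\Theta|\le C_\ka\,\va|\log\va| .
\end{equation}
If $\ka$ is not zero a.e.\ and $0<T\le\infty$, then a function $\delta(\va)\to0$ is a BL-thickness on $(0,T)$ if and only if $\delta(\va)/\sqrt\va\to\infty$.
\end{theorem}

\begin{corollary}\label{cor}
Fix $\ka$ and $0<T\le\infty$. As $\va\to0$, each of the norms $\|c^\va-c^0\|_{L^\infty(Q_T)}$ and $\|w^\va-w^0\|_{L^\infty(Q_T)}$
\begin{enumerate}
\item[(a)] tends to zero if and only if $K(r)\to0$ as $r\to0$, that is, $\ka\,dS$ is in the Kato class;
\item[(b)] is $O(\sqrt\va)$ if and only if $\ka\in L^\infty(\pt\Om)$;
\item[(c)] is $o(\sqrt\va)$ if and only if $\ka=0$ a.e., and it is then $O(\va)$.
\end{enumerate}
\end{corollary}

\begin{rem}
For constant $\ka>0$ we have $\beta\asymp\min\{1,\ka\sqrt\va\}$. This replaces the rate $\va^{1/4}$ of \cite{Hou} and gives the sharp dependence on $\ka$. For fixed $\ka$, the right side of \eqref{m3} is $O(\sqrt\va|\log\va|+e^{-\gamma d/\sqrt\va})$, compared with $d^{-1/2}\va^{1/4}$ there. The criterion of \cite{Hou} for a layer, positivity of $w^0$ somewhere on the boundary, always holds when $w_0\not\equiv0$.

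Parts (i) and (ii) include mixed Dirichlet--Neumann conditions and allow $\ka$ to depend on $\va$. For $\ka=|\xi-\xi_0|^{-a}$ the exact rate is $\va^{(1-a)/2}$ if $0\le a<1$, and uniform convergence fails if $a\ge1$.
\end{rem}

\begin{rem}
As in the theorem of \cite{Hou}, the fluid is at rest; we do not treat a nontrivial flow. We do not claim that the remainder $\eta$ is optimal, and we do not address the $H^2$ estimate stated in \cite{Hou} for $\ka=0$.
\end{rem}

\section{Proof of Theorem \ref{t1}}
In this section we omit the superscript $0$. The main step is a Morrey estimate for $\nabla c$ (Lemma \ref{l34}). With $z=we^{-c}$ and $\rho=e^c$ the system reads
\begin{equation}\label{z0}
z_t=\Delta z+\nabla c\cdot\nabla z+h(c)z^2,\qquad \pt_\nu z=0,\qquad c_t=-h(c)z .
\end{equation}
The first equation is the same as $(\rho z)_t=\nabla\cdot(\rho\nabla z)$.

We use standard bounds for the Neumann heat semigroup and its kernel $P$ (see \cite{LSU,Lun}). For $0<t\le1$,
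\begin{equation}\label{heat}
\begin{gathered}
P+\sqrt t\,(|\nabla_xP|+|\nabla_yP|)\le Ct^{-n/2}e^{-\gamma|x-y|^2/t},\\
P\ge\gamma t^{-n/2}\quad\text{if }|x-y|\le\sqrt t,\\
\|e^{t\Delta}f\|_{C^k}\le Ct^{-(k-j)/2}\|f\|_{C^j}\quad(0\le j\le1,\ j\le k\le2).
\end{gathered}
\end{equation}
The contraction principle in $C_b((0,T];C^1(\bar\Om))^2$ gives a unique solution on a maximal interval $[0,T_*)$. It can be continued as long as its $C^1$ norm is bounded. For $t>0$ it is classical and $z>0$. Also $1\le\rho\le e^\Lambda$, $\rho_t\le0$, and $\int w$ is constant.

Put
\[
J=\nabla w-w\nabla c,\qquad G=\frac{|\nabla c|^2}{c},\qquad \cD=\frac{|\nabla w|^2}{w}+wG .
\]
Then $|J|^2+w^2|\nabla c|^2\le Cw\cD$ and
\begin{equation}\label{Gt}
G_t=-2\nabla c\cdot\nabla w-wG .
\end{equation}
Differentiating $\int(w\log w+G/2)$ gives
\begin{equation}\label{ent}
\sup_{t<T_*}\int_\Om G+\int_0^{T_*}\!\!\int_\Om\cD\le C .
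\end{equation}

Fix $x_0\in\bar\Om$ and write $B_r=\Om\cap B(x_0,r)$. Choose $r_0\le1$ so small that $r_0^2<T_*$ and that every $B_r$ with $r\le r_0$ is star-shaped with respect to a ball of radius $r/8$. The scaled Poincar\'e and Sobolev inequalities then hold uniformly on these sets. No constant below depends on $x_0$ or $r$. Define
\[
m_r=\avg_{B_r}w,\qquad X_r=\frac{(\avg_{B_r}|w-m_r|)^2}{m_r},\qquad \omega_r=\inf_{B_{r/2}}w,
\]
which are functions of $t$, and
\[
D_r(t)=r^{2-n}\Big(\sup_{s\le t}\int_{B_r}G(s)+\int_0^t\!\!\int_{B_r}\cD\Big).
\]

\begin{lemma}\label{l31}
For $\alpha>0$, $r\le r_0$ and $t<T_*$,
\[
D_{r/2}(t)\le\alpha D_r(t)+C_\alpha\int_0^tX_r\,ds+Cr^2 .
\]
\end{lemma}
\begin{proof}
Let $\psi=\chi^4$, where $\chi$ is a standard cutoff equal to $1$ on $B_{r/2}$ and supported in $B(x_0,r)$. Set $k(t)=\int\psi w/\int\psi$ and $E=\int\psi(w\log(w/k)+G/2)$. Jensen's inequality gives $E\ge\frac12\int\psi G$, and $E(0+)\le Cr^n$. By the choice of $k$, the term containing $k'$ cancels, and \eqref{Gt} yields
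\[
E'+\int\psi\Big(\frac{|\nabla w|^2}w+\frac{wG}2\Big)=-\int\log\frac wk\,\nabla\psi\cdot J\le\frac14\int\psi\cD+\frac C{r^2}\int\psi^{1/2}w\log^2\frac wk .
\]
It suffices to bound the last term by $\alpha\int_{B_r}|\nabla w|^2/w+C_\alpha r^{n-2}X_r$. By scaling and homogeneity assume $r=m_r=1$, so that $k\le C$. Cauchy--Schwarz gives
\[
\log^2k\int\psi^{1/2}w\le C\sqrt k\log^2k\le C(1-k)^2\le CX_1 .
\]
For $f=\sqrt w-1$ we have $w\log^2w\le C(f^2+|f|^{2+2/n})$ and $\|f\|_{L^2(B_1)}\le C$. The Gagliardo--Nirenberg inequality on $B_1$ gives
\[
\int_{B_1}w\log^2w\le C\|f\|_{H^1}\|f\|_2\le\alpha\|\nabla f\|_2^2+C_\alpha\|f\|_1^2 .
\]
Since $|f|\le|w-1|$, we have $\|f\|_1^2\le CX_1$.
\end{proof}

In the next two lemmas a cylinder $B_r\times(t-r^2,t)$ is rescaled to $B_1\times(-1,0)$, with the values of $w$ and $c$ unchanged. Let $\chi$ be a cutoff equal to $1$ on $B_{1/2}$ and supported in $B(x_0,3/4)$. Put
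\[
\mu(s)=\int\chi^2w(s),\qquad m=\sup_{(-1,0)}\mu,\qquad \bD=\int_{-1}^0\!\int_{B_1}\cD,\qquad\omega=\omega_1 .
\]
Since $|\mu'|\le C\mu^{1/2}(\int_{B_1}\cD)^{1/2}$,
\begin{equation}\label{mu}
|\sqrt{\mu(s)}-\sqrt{\mu(s')}|\le C\sqrt{\bD|s-s'|}.
\end{equation}

\begin{lemma}\label{l32}
Given $L_0,\alpha>0$, there is $L$ such that $\bD\le L_0m$ implies
\[
\int_{-1}^0\!\int_{B_{1/2}\cap\{w>L\omega(s)\}}w\le\alpha m .
\]
\end{lemma}
\begin{proof}
We use only the equation $(\rho z)_t=\nabla\cdot(\rho\nabla z)$, which is linear in $z$, so we may take $m=1$. Gagliardo--Nirenberg gives $\int_{-1}^0\int_{B_{1/2}}w^{1+2/n}\le C(1+L_0)$. Times with $s<-1+\alpha/3$ or $\mu(s)<\alpha/3$ contribute at most $2\alpha/3$. It therefore suffices to prove $\omega(s)\ge\gamma(\alpha,L_0)>0$ at every other time $s$.

For such $s$, \eqref{mu} gives $\mu\ge\alpha/12$ on $(s-\tau,s)$, where $\tau=\tau(\alpha,L_0)\le\alpha/3$. For $\delta>0$ let
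\[
v=\log\Big(1+\frac1{z+\delta}\Big),\qquad A=\log\Big(1+\frac1\delta\Big),
\]
so that $0\le v\le A$. As a function of $z$, $v$ satisfies $v'<0$ and $v''\ge(v')^2$. Since $\rho_t\le0$,
\[
\rho v_t-\nabla\cdot(\rho\nabla v)\le-\rho|\nabla v|^2,\qquad\pt_\nu v=0 .
\]
Testing with the square of a spatial cutoff, and using $(\rho v)_t\le\rho v_t$, gives
\[
\int_{-1}^0\!\int_{B_{3/4}}|\nabla v|^2\le C(1+A).
\]
Likewise $\pt_t[\rho(v-k)_+^2]\le2\rho(v-k)_+v_t$, so $(v-k)_+$ satisfies the usual energy inequalities. De Giorgi's iteration \cite[Ch.~II, \S6]{LSU} gives
\[
\sup_{B_{1/2}}v(s)^2\le C_\tau\int_{s-\tau}^s\!\int_{B_{3/4}}v^2 .
\]

Outside a set of times of measure at most $L_0/N$ we have $\int_{B_1}\cD\le N$. At the remaining times in $(s-\tau,s)$, $\sqrt w$ is bounded in $H^1(B_{3/4})$ and $\int_{B_{3/4}}w\ge\alpha/12$. By the Sobolev and H\"older inequalities, $z\ge\gamma_1$ on a subset of $B_{3/4}$ of measure $\gamma_1=\gamma_1(N,\alpha)>0$. Poincar\'e's inequality then gives $\int_{B_{3/4}}v^2\le C_{N,\alpha}(1+\int_{B_{3/4}}|\nabla v|^2)$. Thus
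\[
\sup_{B_{1/2}}v(s)^2\le C_\tau\big(C_{N,\alpha}(1+A)+CA^2L_0/N\big).
\]
Choose $N$ and then $A$ so large that the right side is at most $A^2/4$. Then $v(s)\le A/2$ on $B_{1/2}$, which is a positive lower bound for $z(s)$.
\end{proof}

\begin{lemma}\label{l33}
For $0<\theta\le1/4$, with $C$ independent of $\theta$,
\[
\int_{-1/2}^0X_\theta\,ds\le C\theta\bD+C_\theta\int_{-1}^0\omega(s)\int_{B_{1/2}}|\nabla c|^2 .
\]
\end{lemma}
\begin{proof}
If $\bD\ge\theta^{-n-1}m$, then $X_\theta\le4m_\theta\le C\theta^{-n}m\le C\theta\bD$. Assume the opposite inequality.

Put $I(s)=\int_{B_{1/2}}w|\nabla c|$, so that $\|I\|_2^2\le Cm\bD$. Let $w_2$ solve
\[
\pt_sw_2=\nabla\cdot(\nabla w_2-1_{B_{1/2}}w\nabla c),\qquad w_2(-1)=0,
\]
in the whole rescaled domain with no flux. By \eqref{heat}, $\|w_2(s)\|_1\le C\int_{-1}^s(s-s')^{-1/2}I(s')\,ds'$. Young's inequality gives
\begin{equation}\label{w2}
\|w_2\|_{L^2_sL^1_x}^2\le C\|I\|_{4/3}^2\le C\|I\|_1\sqrt{m\bD}\le Cm\bD .
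\end{equation}

Let $k=m/\int\chi^2$. By \eqref{mu} and Poincar\'e's inequality, $\|\sqrt w-\sqrt k\|_{L^2}\le C\sqrt\bD$ on $B_{1/2}\times(-1,0)$. Hence $\|w-k\|_{L^1}\le C\sqrt{m\bD}$ there. The function $w_1=w-w_2$ is caloric in this cylinder, with the Neumann condition on $\pt\Om$. Local regularity and \eqref{w2} give
\[
|w_1-k|+|\nabla w_1|\le C_1\sqrt{m\bD}\qquad\text{on }B_{1/4}\times(-1/2,0).
\]
Put $e=\avg_{B_\theta}|w-m_\theta|$ and $e_2=\avg_{B_\theta}|w_2|$. Then $e\le C\theta\sqrt{m\bD}+2e_2$ and $X_\theta=e^2/m_\theta\le2e$. We claim that
\[
X_\theta\le C\theta\bD+\frac{Ce_2^2}{\theta m}.
\]
There are three cases.
\begin{itemize}
\item If $C_1\sqrt{m\bD}\ge k/2$, then $m\le C\bD$. Use $X_\theta\le2e$ and $2e_2\le\theta m+e_2^2/(\theta m)$.
\item If $C_1\sqrt{m\bD}<k/2$ and $e_2\le k/4$, then $m_\theta\ge k/4$, so $X_\theta\le Ce^2/m$.
\item If $C_1\sqrt{m\bD}<k/2$ and $e_2>k/4$, then $X_\theta\le2e\le Ce_2\le Ce_2^2/m$.
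\end{itemize}
Integrating the claim and using \eqref{w2} and Young's inequality, we get
\[
\int_{-1/2}^0X_\theta\le C\theta\bD+C_\theta\|I\|_1^2/m .
\]
Finally, split $I$ according to whether $w\le L\omega$. Cauchy--Schwarz and Lemma \ref{l32}, with $L_0=\theta^{-n-1}$, give
\[
\|I\|_1^2/m\le CL\int_{-1}^0\omega\int_{B_{1/2}}|\nabla c|^2+C\alpha\bD .
\]
Choose $\alpha$ small in terms of $\theta$.
\end{proof}

\begin{lemma}\label{l34}
For $x_0\in\bar\Om$, $r\le r_0$ and $t<T_*$, we have $\int_{B_r}|\nabla c(t)|^2\le Cr^{n-3/2}$.
\end{lemma}
\begin{proof}
Let $a_r(t)=1-\exp(-\int_0^t\omega_r)\in[0,1]$. This quantity increases as $r$ decreases. On $B_{r/2}$ we have $c\le\Lambda(1-a_r)$, so
\[
\omega_r\,r^{2-n}\int_{B_{r/2}}|\nabla c|^2\le\Lambda a_r'D_r .
\]
Scale Lemma \ref{l33} back and sum it over the cylinders ending at the times $t-jr^2/2>r^2$, $j\ge0$. On $(0,r^2)$ use that $w$ is bounded. This gives
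\[
\int_0^tX_{\theta r}\le C\theta D_r(t)+C_\theta\int_0^tD_r\,a_r'\,ds+Cr^2 .
\]
Set $\tilde D_r=\sup_{t<T_*}e^{-Na_r(t)}D_r(t)$, which is finite by \eqref{ent}. The last integral is at most $N^{-1}e^{Na_r(t)}\tilde D_r$. Apply Lemma \ref{l31} at radius $\theta r$ with $\alpha=1/8$. Since $a_{\theta r/2}\ge a_{\theta r}\ge a_r$,
\[
\tilde D_{\theta r/2}\le\tfrac18\tilde D_{\theta r}+C(\theta+C_\theta/N)\tilde D_r+Cr^2 .
\]
Choose $\theta$, a power of $1/2$, and then $N$ so that the second coefficient is at most $\sqrt\theta/8$. The function $y(r)=r^{-1/2}\tilde D_r$ then satisfies
\[
y(\theta r/2)\le\tfrac14y(\theta r)+\tfrac14y(r)+C .
\]
By \eqref{ent}, $y\le C$ on $[\theta r_0/2,r_0]$. Induction on dyadic scales gives $y\le C$ on $(0,r_0]$. Hence $D_r\le Ce^Nr^{1/2}$, and $|\nabla c|^2\le\Lambda G$ completes the proof.
\end{proof}

\noindent\textbf{\emph{Proof of Theorem \ref{t1}.}}
Lemma \ref{l34} and \eqref{heat} give, for $\tau\le r_0^2$,
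\[
\int_\Om(|\nabla_xP|+|\nabla_yP|)(x,y,\tau)\,|\nabla c(y,s)|\,dy\le C\tau^{-7/8}.
\]
Duhamel's formula on $(t-\tau,t)$ therefore yields
\[
\|w(t)\|_\infty\le C\tau^{-n/2}\|w_0\|_1+C\tau^{1/8}\sup_{s\le t}\|w(s)\|_\infty .
\]
Taking $\tau$ small gives $w\le C$. The same argument for \eqref{z0} gives
\[
\|\nabla z(t)\|_\infty\le C\tau^{-1/2}+C\tau^{1/8}\sup_{s\le t}\|\nabla z(s)\|_\infty,
\]
so $|\nabla z|\le C$. Integrating $c_t/h(c)=-z$ in time and differentiating in $x$, we obtain
\begin{equation}\label{gradc}
\nabla c=\frac{h(c)}{h(c_0)}\nabla c_0-h(c)\int_0^t\nabla z\,ds .
\end{equation}
Thus $T_*=\infty$. The minimum principle gives $z\ge\min z(1)>0$ for $t\ge1$, and so $\|c\|_{C^1}\le Ce^{-\gamma t}$.

The function $f=z_t-\Delta z$ is now bounded, so \eqref{heat} gives $\|z\|_{C^{3/2}}\le C(1+t^{-1/4})$. By \eqref{gradc}, $\|c\|_{C^{3/2}}\le C$, and hence $\|f\|_{C^{1/2}}\le C(1+t^{-1/4})$. Using \eqref{heat} and \eqref{gradc} once more gives the $C^2$ bounds and the bound for $z_t$.

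Finally, $z_t$ solves a linear Neumann problem with bounded lower-order coefficients and the bounded source $\nabla c_t\cdot\nabla z+h'(c)c_tz^2$. The gradient estimate on a time interval of length $\min\{t,1\}/2$ gives the bound for $\nabla z_t$. \hfill$\Box$

\section{Proof of Theorem \ref{t2}}
Put $\ell=\sqrt\va$ and $p=n+3$, so that $\va^\sigma=\ell^{1/p}$. Throughout, $\va$ is small independently of $\ka$. Fix $b\in(0,1]$ with $z^0\ge4b^2$ for $t\ge1$.

Let $\Delta_\ka$ be the self-adjoint operator of the closed form $\int_\Om|\nabla v|^2+\int_{\pt\Om}\ka v^2$ on $V_\ka$; cf.\ \cite{AW}. We use two facts about it.

\emph{Comparison.} Suppose $f_t-\va\Delta f+qf\le0$ with $q\ge0$ bounded, $f(0)\le0$, and Robin datum $G\le0$. Then $f\le0$. Indeed, $0\le f_+\le(f-G)_+$ shows that $f_+\in V_\ka$, and we may test with it. In particular, $e^{t\Delta_\ka}$ is positive and contracts every $L^q(\Om)$. Note that a smooth function $\psi$ with $\pt_\nu\psi=0$ has Robin datum $\psi$.

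\emph{Maximal regularity} (Lamberton \cite{Lam}). Suppose $A\le0$ is self-adjoint and $e^{tA}$ contracts $L^1$ and $L^\infty$. If $f_t-Af=F$ and $f(0)=0$, then $\|f_t\|_{L^p(Q_T)}\le C_p\|F\|_{L^p(Q_T)}$, where $C_p$ depends only on $p$. We apply this to $A=\va\Delta_\ka$.

Let
\[
U=1-b^2(b^2-\va\Delta_\ka)^{-1}1 .
\]
Then $0\le U\le1$, $\va\Delta U=b^2U$, and $U$ has Robin datum $1$.

\begin{lemma}\label{l41}
We have $\gamma\beta\le\|U\|_\infty\le C\beta$ and $U\le C\beta e^{-\gamma d/\ell}$.
\end{lemma}
\begin{proof}
First let $\ka$ be bounded, and put
\[
\mathcal Gf(x)=\int_0^\infty e^{-b^2t/\va}\int_{\pt\Om}P(x,\xi,t)f(\xi)\,dS\,dt,\qquad k=\|\mathcal G\ka\|_\infty .
\]
Since $U=\mathcal G(\ka(1-U))$, we have $(1-\|U\|_\infty)k\le\|U\|_\infty\le k$. Therefore
\[
\frac k{1+k}\le\|U\|_\infty\le\min\{1,k\}.
\]
The lower bound for $P$ on $(0,\va)$ gives $k\ge\gamma K(\ell)$.

For the reverse inequality, a covering argument gives $K(2r)\le CK(r)$. By the Gaussian bound, the contribution of $t\in(0,\va)$ to $\mathcal G\ka$ is at most
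\[
C\sum_{j\ge0}e^{-\gamma4^j}2^{j(n-2)}K(2^j\ell)\le CK(\ell).
\]
By the semigroup property, the interval $(j\va,(j+1)\va)$ contributes at most $Ce^{-b^2j}K(\ell)$. Thus $k\asymp K(\ell)$.

For general $\ka$, use $\ka_j=\min\{\ka,j\}$. The forms increase to that of $\ka$, so $U_j\uparrow U$ and $K_j\uparrow K$. This proves the first assertion.

Let $\tilde d\asymp d$ be smooth on $\bar\Om$ and equal to $d$ near $\pt\Om$. For small $\gamma$, the function $\|U\|_\infty e^{-\gamma\tilde d/\ell}$ is a supersolution of $b^2-\va\Delta$ and dominates $U$ on $\pt\Om$. This proves the second assertion.
\end{proof}

By comparison, \eqref{hat} has a global solution with $0\le\hat c\le\Lambda$. Since $\pt_\nu z^0=0$, \eqref{gradc} gives $\pt_\nu c^0=\pt_\nu c_0\,h(c^0)/h(c_0)$. Together with \eqref{comp}, this says that $c^0$ has Robin datum $\lambda-g$. Hence $\vp$ has Robin datum $g$ and satisfies
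\begin{equation}\label{phi}
\vp_t-\va\Delta\vp+z^0\big[h(c^0+\vp)-h(c^0)\big]=\va\Delta c^0,\qquad\vp(0)=0 .
\end{equation}
We have $g(\cdot,0)=0$ and $|g|+|g_t|\le C$. Moreover,
\begin{equation}\label{nondeg}
\text{for each }x\in\bar\Om,\quad g(x,\cdot)\text{ vanishes on no time interval.}
\end{equation}
Indeed, $c^0(x,\cdot)$ is strictly decreasing, and $s\mapsto\lambda-s-Ah(s)$ is a nonzero analytic function for every constant $A$.

\begin{lemma}\label{l42}
We have $|\vp|\le C\min\{t,1\}(U+\va)$ and $|\vp_t|\le C(U+\va)$.
\end{lemma}
\begin{proof}
Suppose $f_t-\va\Delta f+qf=F$, where $q\ge0$ and $q\ge2b^2$ for $t\ge1$. Suppose also that $f$ has a Robin datum bounded by $1$, and that
\[
|f(0)|\le U+\va,\qquad |F|\le(1+t^{-1/2})(U+\va).
\]
Then $|f|\le C(U+\va)$, by comparison with $N(t)(U+\va)$, where
\[
N(t)=2b^{-2}\exp\big(2\min\{\sqrt t,1\}+2\min\{t,1\}\big).
\]
Since $h'\ge1$ on $[0,\infty)$, this applies to a fixed multiple of $\vp$. On $[0,1]$ we can also compare with $Cte^t(U+\va)$. This proves the first bound.

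For the second, take $f=(\vp(t+\tau)-\vp(t))/\tau$ with $\tau$ small. Subtracting the two copies of \eqref{phi} gives an equation of the above form with $q\ge z^0(t+\tau)/2$. By \eqref{reg} and $c^0_t=-h(c^0)z^0$, its source is bounded by $C(1+t^{-1/2})(|\vp|+\va)$. Its Robin datum is bounded, and $|f(0)|\le C(U+\va)$ by the first bound. Let $\tau\to0$.
\end{proof}

\begin{lemma}\label{l43}
For $0<T<\infty$, we have $m:=\|\vp\|_{L^\infty(\Om\times(T/2,T))}\ge\gamma_T\beta-\va$.
\end{lemma}
\begin{proof}
Let $H(t)=1-e^{\va t\Delta_\ka}1$. It solves $H_t=\va\Delta H$ with $H(0)=0$ and Robin datum $1$. It increases in $t$, and $H(t+s)=H(t)+e^{\va t\Delta_\ka}H(s)$. Thus $\|H(t)\|_\infty\le(1+t/\tau)\|H(\tau)\|_\infty$. Since $U=b^2\int_0^\infty e^{-b^2t}H(t)\,dt$, Lemma \ref{l41} gives
\begin{equation}\label{H}
\beta\le C_\tau\|H(\tau)\|_\infty\qquad(\tau>0).
\end{equation}

Fix $x\in\bar\Om$. By \eqref{nondeg}, there are a relative neighbourhood $O$ of $x$, an interval $[t_1,t_1+\tau]\subset(T/2,T)$, a number $a>0$ and a sign such that $\pm g\ge a$ on $O\times[t_1,t_1+\tau]$. Choose a smooth $\psi\ge0$ with $\pt_\nu\psi=0$, $\psi=0$ near $x$, and $\psi\ge a+\|g\|_\infty$ outside $O$.

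On this time interval $|\vp_t-\va\Delta\vp|\le C(m+\va)$. Comparison gives
\[
\pm\vp\ge aH(t-t_1)-\psi-m-C_\psi(m+\va)(t-t_1).
\]
Hence $H(\tau)\le C(m+\va)$ near $x$, where $C$ depends on $x$ and $T$ but not on $\ka$ or $\va$. Cover $\bar\Om$ by finitely many such neighbourhoods and apply \eqref{H} with the smallest $\tau$.
\end{proof}

We next correct $z^0$ for the presence of the layer. Write $\rho^0=e^{c^0}$ and $\hat\rho=e^{\hat c}$.

\begin{lemma}\label{l44}
There is a function $Z$ with $Z(0)=0$, $|Z|+|Z_t|\le C\eta$ and $\|\nabla Z\|_p\le C\va^\sigma$, such that $z^a=z^0+Z$ satisfies, for a.e.\ $t$ and all $v\in H^1(\Om)$,
\begin{equation}\label{res}
\Big|\int_\Om(\hat\rho z^a)_tv+\hat\rho\nabla z^a\cdot\nabla v\Big|\le C\eta\|v\|_{W^{1,p'}} .
\end{equation}
\end{lemma}
\begin{proof}
Let $F=(e^\vp-1)\nabla z^0$. By Lemma \ref{l42} and \eqref{reg},
\[
|F|+|F_t|+|((\hat\rho-\rho^0)z^0)_t|\le C(U+\va).
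\]
Define $Z(t)\in H^1$ by
\[
\int Zv+(\nabla Z+F)\cdot\nabla v=0\qquad\text{for all }v\in H^1 .
\]
The Neumann Green function of $1-\Delta$ has gradient $O(|x-y|^{1-n})$, and
\[
\int_\Om|x-y|^{1-n}e^{-\gamma d(y)/\ell}\,dy\le C\ell|\log\ell| .
\]
Thus $|Z|+|Z_t|\le C\eta$. Elliptic $L^p$ theory gives $\|\nabla Z\|_p\le C\|F\|_p\le C(\beta\va^\sigma+\va)$.

After subtracting the equation for $z^0$, the integral in \eqref{res} equals
\[
\int\big[((\hat\rho-\rho^0)z^0)_t+(\hat\rho Z)_t\big]v+\int(\hat\rho-\rho^0)\nabla Z\cdot\nabla v+\int\rho^0(\nabla Z+F)\cdot\nabla v .
\]
The trace inequality on surfaces parallel to $\pt\Om$ gives
\begin{equation}\label{tr}
\int(U+\va)|v|\le C(\beta\ell+\va)\|v\|_{W^{1,1}},
\end{equation}
which bounds the first integral. For the second,
\[
\|(\hat\rho-\rho^0)\nabla Z\|_p\le C(\beta+\va)(\beta\va^\sigma+\va)\le C\eta .
\]
By the definition of $Z$, the third equals
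\[
-\int Z\rho^0v-\int v\nabla\rho^0\cdot F-\int v\nabla\rho^0\cdot\nabla Z .
\]
Here the middle term is bounded by \eqref{tr}. Since $\rho^0$ is bounded in $C^2$, integration by parts and the trace inequality bound the last term by $C\|Z\|_\infty\|v\|_{W^{1,1}}$.
\end{proof}

For a function on $Q_t$, put
\[
[f]_t=\sup_{0<s\le t}\|f\|_{L^p(\Om\times((s-1)_+,s))}.
\]

\begin{lemma}\label{l45}
Let $1\le\rho\le e^\Lambda$, $[\rho_t]_T\le A$ and $F_0,F_1\in L^p(Q_T)$. For bounded initial data, the no-flux problem
\begin{equation}\label{lin}
(\rho Y)_t=\nabla\cdot(\rho\nabla Y+F_1)+F_0
\end{equation}
has a unique energy solution, and it is bounded. It is nonnegative if $F_0=F_1=0$ and $Y(0)\ge0$. If $Y(0)=0$, then for $t\le T$, with $C_A$ independent of $T$,
\begin{equation}\label{linest}
\|Y(t)\|_\infty\le C_A\Big([F_0]_t+[F_1]_t+[\rho_tY]_t+\Big[\int_\Om\rho Y\Big]_t\Big).
\end{equation}
\end{lemma}
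\begin{proof}
After regularisation in time,
\[
\langle(\rho Y)_t,(Y-k)_+\rangle=\frac12\frac d{dt}\int\rho(Y-k)_+^2+\int\rho_t\Big(\frac12(Y-k)_+^2+k(Y-k)_+\Big).
\]
So \eqref{lin} has the same energy inequalities as a uniformly parabolic equation with potential $\rho_t\in L^p$, where $p>n+2$. Existence, uniqueness, positivity and boundedness follow as in \cite[Ch.~III]{LSU}. For $Y(0)=0$, De Giorgi's iteration on $((t-1)_+,t)$ gives
\[
\|Y(t)\|_\infty\le C_A\Big(\sup_{s\le t}\|Y(s)\|_2+[F_0]_t+[F_1]_t\Big).
\]
Test with $Y$ and use $\|Y\|_2\le C\|\nabla Y\|_2+C|\int\rho Y|$. This gives
\[
\frac d{dt}\int\rho Y^2+\gamma\int\rho Y^2\le C\Big(\|\rho_tY\|_2^2+\|F_0\|_2^2+\|F_1\|_2^2+\Big|\int\rho Y\Big|^2\Big).
\]
Integrating in time yields \eqref{linest}.
\end{proof}

\begin{lemma}\label{l46}
For $\va\le\va_0$, problem \eqref{sys}--\eqref{bc} has a unique global solution $(w,c)$. With $z=we^{-c}$ and $R=c-\hat c$,
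\begin{equation}\label{rem}
|z-z^0|+|R|\le C\eta,\qquad [R_t]_t\le C\eta\qquad\text{for all }t>0 .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: a truncated problem.} Let $0<\alpha\le2b^2$, to be fixed below, and let $\pi$ denote truncation to $[-\alpha,\alpha]$. On a finite interval $(0,T)$ consider
\begin{equation}\label{trunc}
c_t=\va\Delta c-\big(z^0+\pi(z-z^0)\big)h(c),\qquad(\rho z)_t=\nabla\cdot(\rho\nabla z),\qquad\rho=e^c,
\end{equation}
with the given initial and boundary conditions.

For any nonnegative $z\in L^2(Q_T)$, the coefficient of $h(c)$ is nonnegative and bounded. The first equation thus has a solution with $0\le c\le\Lambda$. By \eqref{comp}, $c-c_0$ has Robin datum $0$, so maximal regularity bounds $c_t$ in $L^p$. Lemma \ref{l45} then solves the second equation for a new $z\ge0$.

The functions $c$ and $\rho z$ obtained in this way are bounded in $L^\infty\cap L^2H^1$, with time derivatives bounded in $L^2(H^1)'$. By the Aubin--Lions lemma the map has precompact range in $L^2(Q_T)$. By uniqueness for the two equations it is continuous. Schauder's theorem gives a solution of \eqref{trunc}.

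\emph{Step 2: the estimate for $R$.} Put
\[
Y=z-z^a,\qquad M(t)=\sup_{s\le t}\|Y(s)\|_\infty,\qquad W=e^{-\gamma t}+U+\va .
\]
Lemma \ref{l42} and \eqref{reg} give $\hat c+|\hat c_t|\le CW$. The function $R$ has Robin datum $0$ and solves
\[
R_t-\va\Delta R+qR=-\pi(z-z^0)h(\hat c),\qquad R(0)=0,
\]
where $0\le q\le C$ and $q\ge2b^2$ for $t\ge1$. By comparison,
\[
|R(t)|\le C\int_0^te^{-2b^2(t-s)}e^{\va(t-s)\Delta_\ka}\big|W\pi(z-z^0)\big|(s)\,ds .
\]
This bounds $R$ in $L^\infty$ and in $L^p$. Maximal regularity, applied to $R$ times a cutoff in time, then bounds $R_t$. Since $|\pi(z-z^0)|\le\min\{\alpha,|Y|+C\eta\}$, we obtain
\begin{equation}\label{R}
\|R(t)\|_\infty\le C(\eta+M(t)),\qquad[R]_t+[R_t]_t\le C\min\{\alpha,\ \eta+[WY]_t\}.
\end{equation}
The constants do not depend on $\alpha$ or $T$. In particular, $[\rho_t]_T\le C$.

\emph{Step 3: the estimate for $Y$.} We have $Y(0)=0$ and, in the weak no-flux sense,
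\begin{align*}
(\rho Y)_t-\nabla\cdot(\rho\nabla Y)={}&-\big[(\hat\rho z^a)_t-\nabla\cdot(\hat\rho\nabla z^a)\big]\\
&-((\rho-\hat\rho)z^a)_t+\nabla\cdot((\rho-\hat\rho)\nabla z^a).
\end{align*}
By \eqref{res}, the bracket has the form $F_0+\nabla\cdot F_1$ with $\|F_0\|_p+\|F_1\|_p\le C\eta$.

The second term is bounded by $C|R_t|+C(1+t^{-1/2})|R|$. Hardy's inequality in time handles the factor $t^{-1/2}$, because $R(0)=0$. For the third term,
\[
\|(\rho-\hat\rho)\nabla z^a\|_p\le C\|R\|_p+C\va^\sigma\|R\|_\infty .
\]
Conservation of mass and \eqref{tr} give
\[
\Big|\int\rho Y\Big|=\Big|\int(\rho^0-\rho)z^0-\int\rho Z\Big|\le C(\eta+\|R\|_1).
\]
Finally, $[\rho_tY]_t\le C[WY]_t+C\alpha M(t)$ by \eqref{R}. Inserting these bounds and \eqref{R} into \eqref{linest} gives
\[
M(t)\le C\eta+C[WY]_t+C(\alpha+\va^\sigma)M(t).
\]
Lemma \ref{l41} gives $\|U+\va\|_p\le C\va^\sigma$, so
\[
[WY]_t\le C\va^\sigma M(t)+C\Big(\int_0^te^{-p\gamma s}M(s)^p\,ds\Big)^{1/p}.
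\]
Fix $\alpha$ and $\va_0$ so small that the multiples of $M(t)$ are absorbed. Gronwall's inequality for $M^p$, with the integrable kernel $e^{-p\gamma s}$, gives $M\le C\eta$ independently of $T$.

Now \eqref{R} gives \eqref{rem} on $(0,T)$. Since $\eta\le C\va^\sigma$, after decreasing $\va_0$ the truncation is inactive. Thus $(\rho z,c)$ solves \eqref{sys}--\eqref{bc} on $(0,T)$.

\emph{Step 4: uniqueness.} Let $(w_i,c_i)$, $i=1,2$, be two solutions. Put $\rho_1=e^{c_1}$, $y=(w_1-w_2)/\rho_1$ and $f=c_1-c_2$. Maximal regularity gives $\pt_t\rho_1\in L^p$, and
\[
(\rho_1y)_t=\nabla\cdot(\rho_1\nabla y-w_2\nabla f).
\]
Testing with $y$ and using Gagliardo--Nirenberg, we get
\[
\frac d{dt}\int\rho_1y^2\le C(1+\|\pt_t\rho_1\|_p^p)\|y\|_2^2+C\|\nabla f\|_2^2 .
\]
We also have
\[
\frac d{dt}\|f\|_2^2+2\va\|\nabla f\|_2^2\le C(\|f\|_2^2+\|y\|_2^2).
\]
Here the constants depend on the two solutions. Adding a large multiple of the second inequality to the first and applying Gronwall's inequality gives $y=f=0$. The solutions for different $T$ therefore fit together.
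\end{proof}

\noindent\textbf{\emph{Proof of Theorem \ref{t2}.}}
\emph{Part (i).} Write $c=c^\va$, $z=w^\va e^{-c}$ and $\tilde c=c-c^0$. Since $w^\va-w^0e^\vp=e^{\hat c}(ze^R-z^0)$, Lemma \ref{l46} gives \eqref{m1}. Lemmas \ref{l41} and \ref{l42} then give \eqref{m2}.

Fix $x$ with $d(x)\ge\ell$, and let $E=\eta+\beta e^{-\gamma d(x)/\ell}$. On $B(x,\ell/2)$ we have
\[
|\tilde c|+|\tilde c_t-\va\Delta\tilde c|\le CE .
\]
Extend $\tilde c$ by zero to $t<0$. The interior gradient estimate, at space scale $\ell$ and time scale $1$, gives $|\nabla\tilde c|\le CE/\ell$ on $B(x,\ell/4)$.

In that ball $\tilde z=z-z^0$ satisfies
\[
\tilde z_t-\Delta\tilde z-\nabla c\cdot\nabla\tilde z=\nabla\tilde c\cdot\nabla z^0-\tilde c_tz-c^0_t\tilde z=O(E/\ell+|R_t|),
\]
with $\ell|\nabla c|\le C$ and $\tilde z(0)=0$. The interior $W^{2,1}_p$ estimate, at space scale $\ell$ and time scale $\ell^2$, gives
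\[
|\nabla\tilde z(x,t)|\le C\big(\eta/\ell+E+\ell^{1-(n+2)/p}[R_t]_t\big)\le CE/\ell .
\]
Since $w^\va=ze^c$, these two gradient bounds prove \eqref{m3}.

\emph{Part (ii).} The upper bound follows from \eqref{m2}. For the lower bound we may assume $T<\infty$. It then follows from \eqref{m1} and Lemma \ref{l43}, since $\min_{\bar\Om\times[T/2,T]}w^0>0$.

\emph{Part (iii).} Constants may now depend on $\|\ka\|_\infty$. We have $\beta\le C\ell$, $|\vp|\le C\ell$ and $\eta\le C\va|\log\va|$. Let $q_0=z^0h'(c^0)$. It is uniformly Lipschitz in $x$, and
\[
\frac{h(c^0(t))}{h(c^0(s))}=\exp\Big(-\int_s^tq_0\Big)\le Ce^{-4b^2(t-s)} .
\]
By \eqref{phi}, $\vp$ satisfies
\begin{equation}\label{linphi}
\vp_t-\va\Delta\vp+q_0\vp=O(\va),\qquad\pt_\nu\vp=\ka g+O(\ell).
\end{equation}

The single-layer potential $\Theta$ satisfies the same relations. For the first, the error is the integral defining $\Theta$ with the extra factor $q_0(x,t)-q_0(\xi,t)$, and
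\[
\int_{\pt\Om}\Gamma(x-\xi,\tau)|x-\xi|\,dS_\xi\le C .
\]
The second follows from the jump relation \cite[Ch.~IV]{LSU} and
\[
\int_{\pt\Om}|\pt_{\nu_x}\Gamma(x-\xi,\tau)|\,dS_\xi\le C\tau^{-1/2}\qquad(x\in\pt\Om).
\]
Compare $\pm(\vp-\Theta)$, in the Neumann problem, with $CN(t)\va(C_1+e^{-\tilde d/\ell})$. Here $C_1$ is large, and $\tilde d$ and $N$ are as in Lemmas \ref{l41} and \ref{l42}. This gives $|\vp-\Theta|\le C\va$. Together with \eqref{m1} and $e^\vp=1+\vp+O(\va)$, it proves \eqref{m5}.

If $\delta/\ell\to\infty$, then \eqref{m3} shows that the gradients converge on $\{d\ge\delta\}$.

It remains to show that neither gradient converges on $\{d\ge L\ell\}$, along any sequence $\va\to0$ and for any fixed $L\ge0$. The case $L=0$ also gives the last condition in the definition of a BL-thickness. Choose a Lebesgue point $\xi$ of $\ka$ with $\ka(\xi)>0$. By \eqref{nondeg}, choose $t\in(0,T)$ with $g(\xi,t)\ne0$. Rescaling the surface integral and using dominated convergence, we get for $\zeta>0$
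\[
\ell^{-1}\Theta(\xi-\ell\zeta\nu(\xi),t)\to\Phi(\zeta):=\ka(\xi)\int_0^t\frac{e^{-\zeta^2/4(t-s)}}{\sqrt{\pi(t-s)}}\,\frac{h(c^0(\xi,t))}{h(c^0(\xi,s))}\,g(\xi,s)\,ds .
\]
The function $\Phi$ is analytic on $(0,\infty)$, and $\Phi'(0+)=-\ka(\xi)g(\xi,t)\ne0$. Hence $\Phi(\zeta_1)\ne\Phi(\zeta_2)$ for some $\zeta_2>\zeta_1>L$.

Apply \eqref{m5} and the mean value theorem on the normal segment between $\xi-\ell\zeta_1\nu$ and $\xi-\ell\zeta_2\nu$. On this segment,
\[
\liminf_{\va\to0}\ \sup|\nabla(c^\va-c^0)(\cdot,t)|\ge\frac{|\Phi(\zeta_2)-\Phi(\zeta_1)|}{\zeta_2-\zeta_1}>0 .
\]
The same bound, multiplied by $w^0(\xi,t)>0$, holds for $w^\va-w^0$. This completes the proof. \hfill$\Box$

\medskip\noindent\textbf{\emph{Proof of Corollary \ref{cor}.}}
Clearly $K(r)\le Cr\|\ka\|_\infty$. Lebesgue's differentiation theorem, applied to the functions $\min\{\ka,j\}$, gives
\[
\liminf_{r\to0}K(r)/r\ge\gamma\|\ka\|_\infty\in[0,\infty].
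\]
If $\ka$ is not zero a.e., it follows that $\liminf\beta/\sqrt\va>0$ and $\eta=o(\beta)$. By \eqref{m4}, both norms are then comparable to $\beta$. If $\ka=0$ a.e., then $\beta=0$ and both norms are $O(\va)$. All three assertions follow. \hfill$\Box$

\end{document}
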